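# Wave-number Selection by the Umbilicus and the Side Wall of Target Patterns in Rayleigh-Bénard Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady concentric rolls (target patterns) of the Boussinesq equations in a wide cylinder with rigid boundaries and a weakly heated side wall. The results are proved for every Prandtl number in the limit $\varepsilon=R/R_c-1\to0$, with aspect ratio $\varepsilon^{-1/2}\ll\Gamma\le\varepsilon^{-\nu}$ for any fixed $\nu$. We assume that the heater excites rolls at onset.

The side wall fixes the phase of the pattern and the shape of the outermost rolls. The umbilicus leaves a tail $I/r$ on the far-field wave number $k_B$. We obtain $I$ as an explicit function of the phase at the core. Its maximum is $\frac{\sqrt3}{2}c^{4/3}[\ln(1/\varepsilon)]^{-1/3}$, where $c$ is a universal constant between 0.85 and 1.04.

These laws give an asymptotically sharp band of allowed roll numbers, and we prove that the roll numbers inside it occur. For $\Gamma=\varepsilon^{-\nu}$ the number of coexisting roll numbers grows like $[\ln(1/\varepsilon)]^{2/3}$.

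## I. Introduction

A fluid layer heated from below convects when the Rayleigh number $R$ exceeds a critical value $R_c$. Near onset the rolls have a wave number close to $k_c=3.117$, in units of the inverse depth. In a cylinder with a warm side wall they form concentric rings around a central cell, the umbilicus.

Royer, O'Neill, Becker, and Ahlers [1] measured the wave-number field of such patterns for Prandtl number $\sigma=7.17$ and aspect ratio $\Gamma=19$. At intermediate radii it agreed on average with the prediction $k_B(\varepsilon)$ for an infinite target pattern. It jumped hysteretically whenever the umbilicus gained or lost a roll. The values extrapolated to the center and to the wall differed from $k_B$, and the authors noted that no prediction existed for either.

Here we give predictions for both regions near onset, and we determine how far the mean wave number can depart from $k_B$. We work with the full Boussinesq equations and estimate all remainders. To our knowledge, neither the existence of these finite-cell patterns nor their selection of $k_B$ has been proved before for these equations.

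Section II reviews earlier work. Section III describes the model and the methods. Section IV states and proves the results and compares them with experiment, and Sect. V summarizes them.

## II. Theoretical predictions and previous experiment

Pomeau and Manneville [2] showed that steady circular rolls admit a periodic correction of first order in $1/r$ only at one wave number $k_B$. Its expansion
$$k_B=k_c(1+S_B\varepsilon+\cdots)$$
was calculated to first order in Refs. [3], and $k_B$ was computed at finite $\varepsilon$ in Refs. [4]. Below, $k_B$ means this series truncated at a fixed order larger than $\nu+1$. The phase equation of Cross and Newell [5] allows a $1/r$ correction to $k_B$ but does not fix its coefficient. Roll loss at the center was observed in Refs. [1,6].

The closest theoretical studies are the formal ones of Brown and Stewartson [7] and of Pomeau, Zaleski, and Manneville [8]. The radial amplitude equation, the enhanced amplitude at the axis, and the logarithmic balance there go back to that work. We claim no priority for that balance. We prove that it holds for the fluid equations, and combine it with the bulk and the wall to obtain the sharp band.

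Thermal forcing by a side wall was analyzed in Refs. [9], and the band of straight rolls allowed by an unforced wall in Ref. [10]. Rigorous theories of radial patterns, based on matching a core to a far field, exist for reaction-diffusion and Swift-Hohenberg equations [11]. Our core law is a radial analog of the strain-displacement relations of Refs. [12].

## III. Model and methods

### A. Equations

The cell is $r<\Gamma$, $|z|<1/2$. We use two classical results for rigid plates [13].

1. The neutral curve has a unique minimum, with $R(k)/R_c=1+\xi_0^2(k-k_c)^2+\cdots$ and $\xi_0\simeq0.385$. The critical mode is simple, and its vertical velocity and temperature are even in $z$.
2. Straight rolls bifurcate supercritically for every $\sigma$.

Define
$$\delta=\sqrt\varepsilon/\xi_0,\qquad \rho=\delta r,\qquad L=\ln(1/\delta),\qquad \Lambda=\ln(\delta\Gamma).$$
The steady equations are
$$\sigma^{-1}\mathbf u\cdot\nabla\mathbf u=-\nabla\Pi+\nabla^2\mathbf u+\sqrt R\,\theta\hat z,\quad \nabla\cdot\mathbf u=0,\quad \mathbf u\cdot\nabla\theta=\nabla^2\theta+\sqrt R\,w+\delta h. \tag{1}$$
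We impose $\mathbf u=0$ on all boundaries, $\theta=0$ on the plates, and $\partial_r\theta+\beta\theta=0$ on the wall, with $\beta\ge0$. The heater $h$ is a fixed function of $z$ and $x=\Gamma-r$. It is a square-integrable source in $0\le x\le1$, a square-integrable surface source on the wall, or a sum of the two.

We consider axisymmetric flow without swirl. Write $U=(\psi,\theta)$, with $u_r=-\partial_z\psi$ and $w=r^{-1}\partial_r(r\psi)$. Cutoff functions always multiply $\psi$ and $\theta$. Let $\|U\|_r$ be the $H^1$ norm of $(\mathbf u,\theta)$ on the ring $|s-r|<2$, with measure $s\,ds\,dz/(1+r)$. For a forcing $F$, $\|F\|_r$ is the dual norm.

The weak form of Eq. (1) is $Q(U,\cdot)=F$, where
$$Q(U,\hat U)=\int\big[\nabla\mathbf u:\nabla\hat{\mathbf u}+\nabla\theta\cdot\nabla\hat\theta-\sqrt{R_c}\,(\theta\hat w+w\hat\theta)\big]+\beta\int_{\rm wall}\theta\hat\theta .$$
Apart from the heater, $\|F\|_r\le C(\delta^2\|U\|_r+\|U\|_r^2)$. By result 1, $Q$ is nonnegative on every horizontal Fourier mode.

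We split $U=U^++U^-$ according to whether $w$ and $\theta$ are even or odd in $z$. The linear terms preserve this parity. The quadratic terms have parity $+$ only when they couple $U^+$ with $U^-$.

### B. Envelope and phase

Let $\Phi(k)$ be the neutral solution at $R(k)$ with real vertical profiles and with $w,\theta$ proportional to the Hankel function $H_0^{(1)}(kr)$. Since $R'(k_c)=0$, both $E_0=\Phi(k_c)$ and $E_1=-i\partial_k\Phi(k_c)$ solve the linear problem at $R_c$. At large $r$,
$$E_0\simeq r^{-1/2}e^{i(k_cr-\pi/4)}e(z),\qquad E_1=rE_0+O(r^{-1/2}).$$
The solutions $\operatorname{Re}E_0$ and $\operatorname{Im}E_1$ are regular at the axis. By result 2 we can normalize $e$ so that rolls $2\operatorname{Re}(ae^{ik_cr}e)$ saturate at $|a|=\delta$ to leading order.

Let $\chi_r(s)$ be a fixed smooth step, falling from 1 to 0 within $|s-r|<1/2$. The skew form
$$[U,V]_r=Q(U,\chi_rV)-Q(\chi_rU,V)$$
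depends only on the fields inside the step. If $V$ solves the homogeneous problem, then
$$\frac{d}{dr}[U,V]_r=\langle F,(\partial_r\chi_r)V\rangle,\qquad\text{and}\qquad [U,V]_r=\langle F,\chi_rV\rangle\ \text{ if $V$ is regular.} \tag{2}$$

Pairings of homogeneous solutions are therefore constant. The large-$r$ expansions then force $[E_0,E_1]=[E_0,\bar E_0]=0$. The number $\omega'=[E_1,\bar E_1]$ is imaginary. The number $\omega=[E_1,\bar E_0]$ is real, because regular solutions pair to zero. Finally $[\partial_k^2\Phi,\bar E_0]_r=-2\omega r+O(1)$, so Eq. (2) shows that $\omega$ is a nonzero multiple of $R''(k_c)$.

For $1\le r\le\Gamma-2$ put
$$\zeta_1=[U,\bar E_0]_r/\omega,\qquad \zeta_0=(\omega'\zeta_1-[U,\bar E_1]_r)/\omega .$$
These recover the coefficients of a linear solution $2\operatorname{Re}(\zeta_0E_0+\zeta_1E_1)$. We define the envelope, in unscaled and scaled form, by
$$Z=(a,p)=r^{-1/2}e^{i(k_cr-\pi/4)}(\zeta_0+r\zeta_1,\ \zeta_1),$$
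$$B=\delta^{-1/2}(\zeta_0+r\zeta_1),\qquad P=\delta^{-3/2}\zeta_1,\qquad A=B/\sqrt\rho .$$
Thus $|a|=\delta|A|$, and the phase of the rolls is $\Theta=\arg a$. The envelope and its $r$-derivatives are bounded by $C\|U\|_r$, and the envelope of $U^-$ vanishes. Equation (2) gives
$$\frac{dB}{dr}=\delta P+O(\delta^{-1/2}r^{1/2}\|F^+\|_r),\qquad \frac{dP}{dr}=O(\delta^{-3/2}r^{1/2}\|F^+\|_r), \tag{3}$$
in which the heater does not appear. It also gives the axis condition
$$|\operatorname{Im}\zeta_0|+|\operatorname{Re}\zeta_1|\le C\|F^+\|_1\quad\text{at } r=1. \tag{4}$$

### C. Linear estimates

We use the standard theory of elliptic problems in strips [14], in the following form. For some $\eta>0$, a homogeneous planar solution growing no faster than $e^{2\eta|x|}$ is a combination of the four neutral modes, namely $e^{\pm ik_cx}$ and their $k$-derivatives. In a half-strip an exponentially decaying term must be added. If the self-adjoint half-strip problem has no decaying solution, then every localized forcing has a solution of at most linear growth. The homogeneous solutions of that growth then form a real two-dimensional space.

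**Lemma 1.** *The planar linear problem at $R_c$ in $x>0$, with the wall conditions and the source $h$, has exactly one bounded solution $U_w$.*

*Proof.* Let $V$ be a bounded homogeneous solution, and let $\chi$ fall from 1 to 0 over a length $\ell$. Then
$$Q(\chi V,\chi V)=Q(V,\chi^2V)+O(1/\ell)=O(1/\ell),$$
because every term in the difference contains two differentiated factors $\chi$.

Reflect in the wall, with $\psi$ odd and $\theta$ even. On the full strip the form is nonnegative, and the wall term is nonnegative too. The Cauchy-Schwarz inequality and $\ell\to\infty$ show that the reflected $V$ solves the homogeneous problem on the full strip. Hence $w\propto\cos k_cx$, and the no-slip condition forces $V=0$.

This proves uniqueness. It also shows that the complex coefficient of linear growth maps the homogeneous solutions bijectively onto $\mathbb C$. So the growth of a forced solution can be subtracted off. ∎

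Far from the wall $U_w\simeq2\operatorname{Re}(\lambda e^{-ik_cx}e)$. **We assume that $\lambda\ne0$**, which says that the heater excites rolls at onset, and we put $\gamma=\arg\lambda+\pi/4$.

By Green's formula, $\lambda=0$ only if $h$ is orthogonal to the temperature fields of both homogeneous solutions. These fields are analytic and nonzero. The assumption therefore holds for an open dense set of heaters.

The next estimate is a form of Saint-Venant's principle [15].

**Lemma 2.** *If $Q(U,\cdot)=F$ and $\Gamma$ is large, then, with $C$ independent of $\Gamma$,*
$$\sup_se^{-\eta|s-r|}\|U\|_s\le C\sup_se^{-\eta|s-r|}\big(|Z(s)|+\|F\|_s\big).$$
*Here $Z$ is set to zero where it is undefined.*

*Proof.* Suppose that the estimate fails along a sequence with $\Gamma\to\infty$. Center each solution where the left side is attained, and normalize its local norm there to 1. Testing with a cutoff of $U$ bounds local $H^1$ norms by local $L^2$ norms and $F$. Hence a subsequence converges to a nonzero homogeneous solution with $Z\equiv0$ and growth at most $e^{\eta|s|}$. There are three possible limit domains.

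On the strip, the solution is neutral and $Z=0$ makes it vanish. On the half-strip, $Z=0$ makes it decay, and it vanishes by Lemma 1.

On the infinite axisymmetric layer, write $w$ and $\theta$ in the form $\pi^{-1}\int_0^\pi f(r\cos t,z)\,dt$ with $f$ even in its first argument. This Abel transform is invertible and preserves exponential growth rates. It turns the radial Laplacian into $\partial_x^2$. The transformed pair is therefore an even neutral planar solution. Thus the limit is a combination of $\operatorname{Re}E_0$ and $\operatorname{Im}E_1$, and $Z=0$ makes it vanish. ∎

We call a solution of Eq. (1) a **target pattern** if
$$\|U\|_r\le K\big[\delta+\delta^{1/2}(1+r)^{-1/2}\big]\ \text{ for all } r,\qquad |A|\ge m\ \text{ for }\ \frac1{2\delta}\le r\le\Gamma-2. \tag{5}$$
Here $K$ is any sufficiently large constant, and $m$ is any positive constant below $\frac12\min(1,|\lambda|)$. The first condition states the natural size of the flow. The second excludes nodes of the envelope outside the core.

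### D. Envelope equation

**Lemma 3.** *Fix $\kappa\in(0,1/4]$ and $N$, and let $U$ be a solution satisfying the first bound in (5). On $\delta^{-\kappa}\le r\le\Gamma-2L^2$ one can change $Z$ by $O(\delta^2|Z|+|Z|^3+\delta^N)$ so that, with $\alpha=1/r$,*
$$\frac{da}{dr}=\Big(ik_c-\frac\alpha2\Big)a+p,\qquad \frac{dp}{dr}=\Big(ik_c-\frac\alpha2\Big)p+g,\qquad g=-\delta^2a+|a|^2a+\cdots. \tag{6}$$
*The errors in (6) and their derivatives are $O(\delta^N)$. The function $g$ is a polynomial in $a,p,\bar a,\bar p,\alpha,\varepsilon$ with two properties.*

*(i) Each monomial has one more factor from $(a,p)$ than from $(\bar a,\bar p)$. It contains $\varepsilon$ or is at least cubic in $Z,\bar Z$.*

*(ii) Its coefficient is real if its total degree in $p,\bar p,\alpha$ is even, and imaginary otherwise.*

*Proof.* We first construct a formal solution that is a polynomial of degree $M$ in these variables, with $z$-dependent coefficients. On it $\partial_r$ acts through Eq. (6) and $d\alpha/dr=-\alpha^2$. For the terms linear in $Z$ and independent of $\varepsilon$, we take the large-$r$ expansions of $E_0$ and $E_1-rE_0$. These require no terms in $g$.

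The other terms are found in order of increasing degree and, within one degree, of increasing number of factors $p,\bar p$. A monomial rotating like $e^{ilk_cr}$ gives a boundary-value problem in $z$ at wave number $lk_c$. This problem is invertible for $l\ne\pm1$. That includes $l=0$, since $\psi$ vanishes on both plates. For $l=1$, the coefficient of the monomial in $g$ enters the solvability condition with the nonzero factor $\omega$ and is fixed by it. We then take the solution orthogonal to $e$. The case $l=-1$ follows by conjugation.

This gives (i). The equations and the construction are invariant under $(r,\alpha,\psi,a,p)\to(-r,-\alpha,-\psi,\bar a,-\bar p)$, which gives (ii). The displayed terms of $g$ are those of straight rolls.

Let $\tilde U$ be the field built from a solution of Eq. (6). Its terms quadratic in $Z$ have parity $-$. Hence its envelope, as defined in Sect. III B, differs from $(a,p)$ by the stated amount. The inverse of this near-identity map defines the new variables for any $U$.

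Now fix $r_*$ and choose $\tilde U$ with the same envelope as $U$ at $r_*$. On $|r-r_*|\le L^2$ all the variables are $O(\delta^\kappa)$, so for large $M$ the residual of $\tilde U$ is $O(\delta^N)$. Let $D$ be $U-\tilde U$, cut off at the ends of this interval. Let $\|\cdot\|_*$ be the supremum of local norms with weight $e^{-\eta|r-r_*|}$. Since $e^{-\eta L^2}=O(\delta^N)$, the forcing of $D$ obeys
$$\|F_D\|_*\le o(1)\|D\|_*+O(\delta^N).$$
The envelope of $D$ vanishes at $r_*$. Integrating Eq. (3) therefore bounds it by $C\|F_D\|_*$ in the same weighted norm. Lemma 2 now gives $\|D\|_*=O(\delta^N)$. The envelopes of $U$ and $\tilde U$ thus have the same derivatives at $r_*$ up to $O(\delta^N)$, which proves Eq. (6). ∎

From now on a prime denotes $d/d\rho$. To leading order Eq. (6) is
$$B''+B-|B|^2B/\rho=0. \tag{7}$$

**Lemma 4.** *Let $B$ be a real solution of Eq. (7) with $B(0)=0$, $A$ bounded, and $A\ge m$ for $\rho\ge1/2$. Put $A_-=\rho^{1/2}(\rho^2+11/6)^{-1/4}$.*

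*(i) On an interval $(0,\rho_w)$ with $\rho_w\ge1$ and $A(\rho_w)=|\lambda|$, one has $\min(1,|\lambda|)A_-\le A\le\max(1,|\lambda|)$.*

*(ii) On $(0,\infty)$ there is exactly one such solution. It satisfies $A_-\le A\le1$, and its slope $c=B'(0)$ lies between 0.85 and 1.04.*

*Proof.* By Sturm comparison, zeros of $B$ are at least $\pi$ apart, so $B>0$. On $(0,\infty)$, translates of $A$ converge to bounded solutions of $A''+A-A^3=0$ with $A\ge m$. The only one is 1, so $A\to1$. At an interior maximum $A\le1$, which gives the upper bounds.

Put $B_-=\sqrt\rho A_-$ and $t=A_-^2$. The inequality $B_-''+B_-\ge B_-^3/\rho$ reduces to $(6-5t^2)(1+t)\le22/3$, which holds on $[0,1]$. Hence $v=B/B_-$ satisfies $(B_-^2v')'<0$ wherever $v<1$. So $v$ has no minimum below 1 at $\rho=0$ or in the interior. This gives the lower bounds.

Existence follows from the sub- and supersolutions $A_-$ and 1. For two solutions, the same Wronskian identity shows that a ratio starting above 1 increases forever. This contradicts $A\to1$.

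Finally, $(B'^2+B^2-B^4/2\rho)'=A^4/2$ gives $c^2=\frac12\int_0^\infty(1-A^4)\,d\rho$. Together with $A\ge A_-$ this yields $(6/11)^{1/2}\le c^2\le\frac\pi4(11/6)^{1/2}$. ∎

## IV. Results

### A. Selection laws

For a target pattern, choose the continuous branch of $\Theta$ for which $\Theta(\Gamma-2)$ is closest to $\arg\lambda-2k_c$. At $\rho=1/2$ define the **core phase** and the **phase current**,
$$\varphi=\arg B=\Theta-k_cr+\pi/4,\qquad I=\operatorname{Im}(\bar BP).$$
The **roll number** $n$ is the integer nearest to $-\varphi/\pi$. Up to a fixed offset, it counts the half-turns of the phase between the center and the wall. With real cube roots, put
$$\mathcal I(\varphi)=c^{4/3}L^{-1/3}(\cos\varphi)^{1/3}\sin\varphi,\qquad W=\max_{|\varphi|\le\pi/2}\big[\varphi+\Lambda\,\mathcal I(\varphi)\big].$$

**Theorem.** *Fix $\sigma$, $\beta$, $\nu>1/2$, and a heater with $\lambda\ne0$. Let $\varepsilon\to0$ and $\delta\Gamma\to\infty$ with $\Gamma\le\varepsilon^{-\nu}$. The following statements hold uniformly over all target patterns.*

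*(a) Umbilicus. The current is*
$$I=\mathcal I(\varphi)+o(L^{-1/3}). \tag{8}$$
*At bounded distance from the axis, $\delta^{-1/2}L^{1/3}U=2(c\cos\varphi)^{1/3}\operatorname{Re}E_0+o(1)$.*

*(b) Bulk. For $1/(2\delta)\le r\le\Gamma-2$,*
$$\Theta(r)=k_Br+I\ln(\delta r)+\varphi-\pi/4+o(1). \tag{9}$$

*(c) Side wall. At bounded distance from the wall, $U/\delta=U_w+o(1)$. Moreover,*
$$k_B\Gamma+\varphi+I\Lambda=\gamma+o(1). \tag{10}$$

*(d) Band. Every target pattern satisfies*
$$|\pi n+\gamma-k_B\Gamma|\le(1+o(1))\,W. \tag{11}$$
*Conversely, for each fixed $\tau>0$, every integer $n$ with $|\pi n+\gamma-k_B\Gamma|\le(1-\tau)W$ is eventually the roll number of a target pattern.*

The maximum of $\mathcal I$ is attained at $\varphi=\pi/3$. Since $2L\simeq\ln(1/\varepsilon)$, it is
$$I_{\max}\simeq\tfrac{\sqrt3}{2}\,c^{4/3}\,[\ln(1/\varepsilon)]^{-1/3}.$$

In the proof we take any sequence of target patterns with $\delta\to0$ and pass to subsequences freely. For use in Sect. IV E we also allow $\rho_w=\delta\Gamma\ge1$ to remain bounded. Constants may depend on $K$ and $m$.

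### B. The umbilicus

Suppose that $\|U\|_r\le H\delta^{1/2}(1+r)^{-1/2}$ for $r\le r_0$, where $\delta^{1/2}\le H\le C$ and $\delta^{-\kappa}\le r_0\le1/\delta$. Since $U^-$ has zero envelope, Lemma 2 bounds it by the quadratic terms. The parity rule then gives
$$\|F^+\|_r\le C\delta^{3/2}(1+r)^{-3/2}H\,[H^2+\delta(1+r)],\qquad r\le r_0/2. \tag{12}$$

First take $H=3K$ and $r_0=1/\delta$. Equation (3) gives $P'=O(1/\rho)$ and $B'=P+O(\delta/\rho)$. Since $B$ is bounded, $P=O(1)$ on $[1/4,1/2]$. Let $b$ be $\operatorname{Re}B$ at $r=1$. By Eq. (4), $\operatorname{Im}B=O(\delta L)$ there. Hence, for $\delta\le\rho\le1/2$,
$$P=O(1+|\ln\rho|),\qquad B=b+O\big(\rho(1+|\ln\rho|)\big). \tag{13}$$

Next let $r_1=\delta^{-\kappa}$ and $\rho_1=\delta r_1$. Equation (13) and Lemma 2 allow the sharper choice $H=C(|b|+\delta^{1/2})$ with $r_0=2r_1$. Equations (3), (4), and (12) then give
$$|\operatorname{Re}P(\rho_1)|\le C(1+\kappa L)(|b|^3+\delta^{1/2}), \tag{14}$$
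with $C$ independent of $\kappa$.

On $[\rho_1,1/2]$ we use Lemma 3. Its change of variables alters $B$ and $P$ by $O(\delta^\kappa)$. By property (i) and Eq. (13), Eq. (7) holds with error $O(\delta^\kappa/\rho)$. Integrating it gives
$$P(\rho)=P(\rho_1)+b^3\big[(1-\kappa)L+\ln\rho\big]+O\big(\rho(1+|\ln\rho|)\big)+o(1). \tag{15}$$
The quantity $\operatorname{Im}(\bar BP)$ changes by only $O(\delta^\kappa L)$ on this interval. Therefore
$$I=b\operatorname{Im}P(\rho_1)+O(\delta^\kappa L). \tag{16}$$

Take the real part of Eq. (15) at $\rho=1/2$. For small $\kappa$, Eq. (14) shows that $b^3L=O(1)$. The imaginary part shows that $\operatorname{Im}P(\rho_1)=O(1)$. Thus $b$ and $I$ are $O(L^{-1/3})$.

On compact $\rho$-intervals, $B$ converges with its derivative to a solution of Eq. (7). The limit has zero current and, by Eq. (13), vanishes at $\rho=0$. It is therefore $e^{i\varphi}$ times a real profile of the kind treated in Lemma 4.

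When $\rho_w\to\infty$, the slope of that profile is $c$. In Eq. (15) let $\delta\to0$ and then $\rho\to0$. Using Eq. (14), we obtain
$$\operatorname{Im}P(\rho_1)=c\sin\varphi+o(1),\qquad b^3L=c\cos\varphi+O(\kappa)+o(1).$$
Neither $b$ nor $\varphi$ depends on $\kappa$, and $\kappa$ is arbitrary. Hence $b^3L=c\cos\varphi+o(1)$. Inserting these limits in Eq. (16) proves Eq. (8).

Finally, apply Lemma 2 to a cutoff of $U-2\delta^{1/2}b\operatorname{Re}E_0$. By Eq. (13), this difference is $O(\delta)$ near the axis. This completes (a).

### C. Wave numbers in the bulk

Lemma 3 applies on $1/2\le\rho\le\rho_e=\rho_w-2\delta L^2$. There $g=O(\delta^3)$, so $A''+A'/\rho$ is bounded. By interpolation, so is $A'$. Write $f=|A|$ and $j=\operatorname{Im}(\bar AA')$. Up to errors smaller than any chosen power of $\delta$, Eq. (6) becomes
$$f''+\frac{f'}\rho-\frac f{4\rho^2}+f-f^3-\frac{j^2}{f^3}=\delta G_0,\qquad (\rho j)'=\delta(G_1+\rho f'G_2). \tag{17}$$
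The $G_i$ are smooth functions of $f,j,f',1/\rho,\delta$. By property (ii), they are even under $(f',1/\rho)\to(-f',-1/\rho)$.

Set $f'=1/\rho=0$ in the $G_i$. The equations
$$f-f^3-j^2/f^3=\delta G_0,\qquad j=\delta G_1$$
have a unique solution $(f_B,j_B)=(1,0)+O(\delta)$ near $(1,0)$. It describes rolls of constant wave number that solve Eq. (1) through first order in $1/r$. This is the condition that defines $k_B$. So $k_B=k_c+\delta j_B/f_B^2$ to the retained order.

Fix a small $\eta_1$. There are $\eta_2<\eta_1$ and $\rho_2>1/\eta_1$ such that, for small $\delta$, we have $|f-1|+|f'|\le\eta_1$ at every point of $[\rho_2,\rho_e-\rho_2]$ where $|j|\le\eta_2$. Otherwise a limit of translates would be a bounded solution of $f''+f-f^3=0$ on the line, bounded away from zero and different from 1. No such solution exists.

Let $[\rho_2,\rho_3]$ be the largest such interval on which $|j|\le\eta_2$. (If $\rho_e\le2\rho_2$, the following estimates are not needed.) Put $X=f-f_B$ and $Y=j-j_B$. The first equation in (17) and its derivative give
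$$X''-2X=O(\eta_1)(|X|+|X'|)+O(|Y|+\rho^{-2}),$$
$$X'''-2X'=O(\eta_1)(|X'|+|X''|)+O\big((|X|+|Y|)/\rho+\rho^{-3}\big).$$
In the second line we used the evenness of the $G_i$ and the equation for $j'$.

Define
$$\mu_0=e^{-(\rho-\rho_2)/2}+e^{-(\rho_3-\rho)/2},\qquad \mu=\rho^{-1}+\delta^{1/2}e^{-(\rho_3-\rho)/2},\qquad T=\sup|Y|/\mu .$$
The Green function of $\partial_\rho^2-2$ decays at rate $\sqrt2$, faster than these weights vary. The $O(\eta_1)$ terms can be absorbed, and we find
$$|X|\le C(T\mu+\rho^{-2}+\mu_0),\qquad |X'|\le C(T\mu/\rho+\rho^{-3}+\mu_0).$$
The second equation in (17) now gives $(\rho Y)'=\delta\,O(T\mu+\rho^{-2}+\rho\mu_0)$. Also $\rho_2Y(\rho_2)=I+O(\delta)$ and $\ln\rho_3=O(L)$. Integration yields
$$Y=\frac I\rho+O\Big(\frac{\delta(1+TL)}\rho+\delta e^{-(\rho_3-\rho)/2}\Big). \tag{18}$$
Dividing by $\mu$ gives $T\le|I|+C\delta^{1/2}+C\delta LT$, so $T\to0$. Hence $j\to0$ uniformly, and $\rho_3=\rho_e-\rho_2$.

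The envelope phase obeys
$$(\arg A)'=j/f^2=j_B/f_B^2+Y+O\big((|X|+\delta)|Y|+\delta|X|\big).$$
The last term integrates to $O(T+\delta L)$. By Eq. (18), $Y$ integrates to $I\ln\rho+o(1)$. On the two remaining end intervals, which have bounded length, Eq. (17) gives $j=o(1)$. This proves Eq. (9) for $r\le\Gamma-2L^2$.

### D. The side wall

At $r=\Gamma-2L^2$ we have $p=O(\delta^2)$. Between there and $r=\Gamma-2$, the forcing in Eq. (3) is $O(\delta^2)$. So $ae^{-ik_cr}$ changes by $O(\delta^2L^4)=o(\delta)$, and Eq. (9) extends to $r=\Gamma-2$.

By (5), $U/\delta$ is bounded near the wall. Every limit of it is a bounded solution of the forced half-strip problem, and so equals $U_w$ by Lemma 1. The local energy estimate makes the convergence strong. In particular $a(\Gamma-2)/\delta\to\lambda e^{-2ik_c}$. Comparing this with Eq. (9) gives Eq. (10), and (b) and (c) are proved.

### E. Existence and the band of roll numbers

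**The inequalities (5) are strict for small $\delta$.** We have shown that $j\to0$ and that $|A|\to|\lambda|$ at the wall. Every limit of translates of $|A|$ is therefore one of the following:

- a profile from Lemma 4;
- the constant 1;
- a solution of $f''+f-f^3=0$ on a half-line, running monotonically from 1 to $|\lambda|$.

Since $A_-(1/2)>1/2$, we obtain $|A|>m$ for $\rho\ge1/2$. We also obtain $|A|\le\max(1,|\lambda|)+o(1)$ there, and the same bound on $|B|$ for $\rho\le1/2$. The variable $p$ and the nonlinear forcing are of lower order. Lemma 2 thus gives the first inequality of (5) with a constant $K_0$ independent of $K$. We take $K>K_0$.

**A connected family exists.** After rescaling $r$ by $\Gamma$, Eq. (1) is a fixed-point problem for a compact map in $H^1$. Start at $\Gamma=1/\delta$, and replace $(\varepsilon,h)$ by $(t\varepsilon,th)$ with $0\le t\le1$, keeping $\delta$ fixed.

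Impose only the first inequality of (5). The arguments of Sects. IV B and IV D still apply, with $tB$ in place of the linear term in Eq. (7). Each limiting profile is a constant phase times a real function with $B(0)=0$ and $|B(1)|=t|\lambda|$. By Sturm comparison it has no zero in $(0,1]$ unless it vanishes identically. The maximum principle bounds it as before, so the inequality remains strict for all $t$.

At $t=0$ the form $Q$ is positive definite. To see this, expand $\psi$ in $J_1(k_lr)$ and $\theta$ in $J_0(k_lr)$, where $J_1(k_l\Gamma)=0$. Each mode contributes a nonnegative amount. Only a critical mode could contribute zero, and it would violate $w=0$ at the wall.

The nonlinear terms conserve energy. So at $t=0$ the only solution is $U=0$, even when these terms are scaled down to zero. The Leray-Schauder degree is therefore $\pm1$ for all $t$. At $t=1$, Lemma 4 shows that all the solutions counted are target patterns.

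Now increase $\Gamma$ from $1/\delta$ to $\varepsilon^{-\nu-1}$. Because (5) is strict, the target patterns form a compact, relatively open subset of the set of all solutions. The Leray-Schauder continuation theorem [16] gives a compact connected set $\mathcal C$ of target patterns that spans this whole range of $\Gamma$.

**The band is sharp.** The function $\mathcal I$ is odd and has period $\pi$, and $W\ge\max(\pi/2,\Lambda\max\mathcal I)$. Equations (8) and (10) therefore give Eq. (11).

For the converse, let $\varphi_m$ be the maximizer in the definition of $W$. Since $\mathcal I$ has slope $-\infty$ at $\pi/2$, we have $0<\varphi_m<\pi/2$. Fix $\Gamma$ and $n$ as in (d).

The core phase $\varphi$ is continuous on $\mathcal C$. By Eq. (10), its range contains the interval $|\varphi+\pi n|\le\varphi_m$. A compact connected set that crosses such an interval has a connected subset that stays within it and meets both ends [16]. At the ends $\varphi=-\pi n\pm\varphi_m$, Eqs. (8) and (10) give aspect ratios $\Gamma_\pm$ with
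$$k_B\Gamma_\pm=\pi n+\gamma\mp(1+o(1))W .$$
Here we used that $\Lambda$ changes by $o(1)$ over this range. The two values lie on opposite sides of $\Gamma$. The connected subset therefore contains a target pattern with aspect ratio $\Gamma$, and its roll number is $n$. This completes the proof. ∎

### F. Consequences and comparison with experiment

**Mean wave number.** The quantity $(\pi n+\gamma)/\Gamma$ is confined, to leading order, to the band $k_B\pm W/\Gamma$. For $\Gamma=\varepsilon^{-\nu}$ we have $W\simeq\Lambda I_{\max}$. The number of coexisting roll numbers is then asymptotic to
$$\frac{\sqrt3}{\pi}\,c^{4/3}\Big(\nu-\frac12\Big)\,[\ln(1/\varepsilon)]^{2/3}.$$
Selection of $k_B$ thus becomes exact in a wide cell, while the number of steady states diverges. Neighboring roll numbers coexist over a range $2W-\pi+o(W)$ of $k_B\Gamma$. Such coexistence is required for hysteresis between steady states.

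**Umbilicus.** By Eq. (9), the wave number averaged over many rolls is $k_B+I/r$. The umbilicus restricts $I$ to $|I|\lesssim I_{\max}$ but does not fix it. Two coexisting patterns differ in wave number by $\Delta I/r$, which is largest near the center. This agrees qualitatively with the strong jumps of the inner extrapolated wave number in Ref. [1].

The central cell itself has a universal size. When $\cos\varphi$ stays away from zero, part (a) shows that its radius tends to $3.832/k_c$, the first zero of $J_1(k_cr)$. Counted as one roll, it has wave number $0.820\,k_c$ for every $\sigma$.

**Side wall.** The outermost rolls are those of $U_w$, which does not depend on $\varepsilon$, $\sigma$, $\Gamma$, or $n$. Their widths need not approach $\pi/k_c$ at onset, and to leading order they are unaffected by transitions at the umbilicus. Both features were observed in Ref. [1].

As an illustration, take stress-free plates, which the theorem does not cover, and a wall flux proportional to $\cos\pi z$. With $k_c=\pi/\sqrt2$, the bounded half-strip solution is
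$$\psi\propto\big(2\sqrt2\sin k_cx-\cos k_cx+e^{-2\pi x}\big)\cos\pi z .$$
Its outer roll has wave number $0.90\,k_c$, so it is wider than the bulk rolls, as in the experiment.

These comparisons are only qualitative. The transitions in Ref. [1] occurred at $\varepsilon\gtrsim0.6$, where $\delta$ is not small. Those with increasing $\varepsilon$ also involved an off-center umbilicus.

## V. Conclusion

We determined how the wall, the bulk, and the umbilicus together select the wave number of steady target patterns near onset. The wall fixes the phase and the outer rolls. Curvature fixes $k_B$ in the bulk. The umbilicus absorbs the mismatch through a bounded current, given by Eq. (8), whose accumulated phase grows logarithmically with radius. The resulting band of roll numbers, Eq. (11), is asymptotically sharp.

The theorem concerns steady axisymmetric solutions in the class (5), for heaters with $\lambda\neq0$. It does not establish their stability or describe the focus instability. Its expansion parameter is logarithmic, so values at the $\varepsilon$ of existing experiments will require a numerical calculation.
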